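\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHb}{\mathrm{CH}^{\bullet}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathscr{T}}
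\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\title[The Chow ring of the stack of expanded pairs]{A short computation of the Chow ring of the stack of expanded pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Oesinghaus's theorem that the integral Chow ring of $\cX\times\sT$, where $\sT$ is the stack of expanded pairs, is the ring of quasisymmetric functions with coefficients in the Chow ring of $\cX$. The proof consists in splitting one excision sequence: pull a class back to a chart, and keep the terms in which every variable occurs.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The targets of J.~Li's relative stable maps \cite{Li} are the \emph{expansions} of a pair $(X,D)$, in which a chain of $\bP^1$-bundles over the divisor $D$ is attached to $X$. Abramovich, Cadman, Fantechi and Wise \cite{ACFW} showed that one algebraic stack $\sT$ parametrizes the expansions of every pair. It is covered by \'etale charts $p_n\colon\cA^n\to\sT$, where $\cA=[\bA^1/\Gm]$, and it is exhausted by the open substacks $\sT^{\leq d}$ of expansions of length at most $d$.

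Oesinghaus \cite[\S4.1]{Oes} discovered that the Chow ring of $\sT$ is Gessel's ring $\QSym$ of quasisymmetric functions. He proved that, for a smooth stack $\cX$ with a good filtration and a stratification by quotient stacks, pullback to the charts gives ring isomorphisms
\[
\CHb(\cX\times\sT^{\leq d})\cong\CHb(\cX)\otimes\QSym_d,
\qquad
\CHb(\cX\times\sT)\cong\CHb(\cX)\otimes\QSym.
\]
His proof compares the excision sequences of $\sT^{\leq d}$ and of $\cA^d$. Both are left exact because the top Chern class of a normal bundle is not a zero-divisor. Injectivity then comes from the five lemma. The image is determined from a fiber product of rings, by a lemma of Vezzosi and Vistoli \cite[Lemma~4.4]{VV} and an analysis of the Chow ring of the punctured chart $\cA^d\setminus B\Gm^d$.

There are later approaches with rational coefficients. Bae and Schmitt identified the monomial basis of $\QSym$ with decorated strata classes \cite{BS1}. They rederived the Chow ring of $\sT$ from their generators and relations for $\CHb(\fM_{0,n})$, which rest on higher Chow groups \cite{BS2}. The theorem is also closely related to the description of the Chow groups of Artin fans by piecewise polynomials, obtained by induction on strata in \cite[\S5.5]{MPS} and extended using higher Chow groups in \cite{PRSS}.

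We prove the full integral statement in Theorem~\ref{thm.main}. The comparison map is a ring homomorphism by construction, so we only need to understand it additively. For a class $\xi$, the pullback $p_d^*\xi$ is a polynomial in $d$ variables. Let $c_d(\xi)$ be the sum of those of its terms which involve all $d$ variables. Then $c_d$ splits the excision sequence of $\sT^{\leq d-1}\subset\sT^{\leq d}$, for the simple reason that the proper linear subspaces of $\bP^N$, one in each dimension, form a basis for the Chow group of a hyperplane. Hence the coefficients of $c_0(\xi),c_1(\xi),\dots$ determine $\xi$ and can be prescribed freely. They are the coordinates of a quasisymmetric function in the monomial basis.

This gives injectivity and surjectivity in one step. It uses no normal bundle or self-intersection formula, no punctured chart, no fiber product of rings, and no higher Chow groups. Since no intersection product enters, it also proves the additive version for singular $\cX$, which is stated as a remark in \cite{Oes}. The formula for the comultiplication follows by comparing coefficients (Corollary~\ref{cor.hopf}).

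From \cite{Oes} we keep the use of excision along the filtration by length, and the description of $\QSym$ as a limit, which we reprove. Approximation by projective spaces is the method of Totaro and Edidin--Graham \cite{Tot,EG}. It is applied to $B\Gm$ in \cite{Oes}, and we apply it to the pair $(\cA,B\Gm)$. In topology, Baker and Richter \cite{BR} identified $\QSym$ with the cohomology of the James reduced product of $\mathbb{CP}^\infty$. Pechenik and Satriano \cite[\S2]{PS} read off the same coefficients as we do in their cellular proof of that result.

\subsubsection*{Notation}
Stacks are algebraic stacks over an arbitrary field $k$, and Chow groups have integer coefficients. For $d\in\bN\cup\{\infty\}$, the category $\fC_{\leq d}$ has as objects the finite sets $[n]=\{1<\dots<n\}$ with $0\leq n\leq d$, and as morphisms the increasing injections. We put $\sT^{\leq\infty}=\sT$ and $\QSym_\infty=\QSym$. Limits of graded groups and rings are formed degree by degree.

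\section{Quasisymmetric functions}
\subsection{Definitions}
A \emph{composition} of length $\ell(I)=\ell\geq0$ is a tuple $I=(I_1,\dots,I_\ell)$ of positive integers. We write $J\cdot K$ for the concatenation of two compositions, and we set
\[
\alpha^I=\alpha_1^{I_1}\cdots\alpha_\ell^{I_\ell},
\qquad
M_I=\sum_{i_1<\dots<i_\ell}\alpha_{i_1}^{I_1}\cdots\alpha_{i_\ell}^{I_\ell}.
\]
The series $M_I$ form a $\bZ$-basis of the graded ring $\QSym$ \cite{Ges}. In $d$ variables, the $M_I$ with $\ell(I)\leq d$ form a basis of the ring $\QSym_d\subset\bZ[\alpha_1,\dots,\alpha_d]$.

\subsection{Compatible families of polynomials}
Let $B$ be a nonnegatively graded abelian group, and let $B_n=B\otimes\bZ[\alpha_1,\dots,\alpha_n]$ with $\deg\alpha_i=1$. An increasing injection $\phi\colon[\ell]\to[n]$ defines a map $\phi^*\colon B_n\to B_\ell$, which replaces $\alpha_{\phi(i)}$ by $\alpha_i$ and the other variables by $0$. The terms involving every variable span the subgroup
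\[
B_n^+=\bigoplus_{\ell(I)=n}B\,\alpha^I\subset B_n,
\]
which vanishes in degrees below $n$. In particular $B_0^+=B$. We write $f\mapsto f^+$ for the projection $B_n\to B_n^+$ which discards all other terms.

\begin{lemma}\label{lem.limit}
The two maps
\[
B\otimes\QSym_d\longrightarrow\varprojlim_{\fC_{\leq d}}B_n\longrightarrow\bigoplus_{n\leq d}B_n^+,
\]
given by $f\mapsto(f(\alpha_1,\dots,\alpha_n,0,\dots))_n$ and $(f_n)_n\mapsto(f_n^+)_n$, are bijective.
\end{lemma}
\begin{proof}
The composite sends $b\otimes M_I$ to $b\,\alpha^I$, so it is bijective. The second map is injective, because the coefficient of $\alpha_{\phi(1)}^{I_1}\cdots\alpha_{\phi(\ell)}^{I_\ell}$ in $f_n$ is the coefficient of $\alpha^I$ in $\phi^*f_n=f_\ell$, which is recorded by $f_\ell^+$.
\end{proof}

\section{Definitions and geometric setup}
\subsection{Chow groups}
For a stack $\cY$ of finite type, $\CH_j(\cY)$ is Kresch's Chow group \cite{Kre}. We set $\CH^m(\cY)=\CH_{\dim\cY-m}(\cY)$, whether or not $\cY$ is smooth or equidimensional, and call $m$ the degree. We use flat pullback, pushforward along closed immersions, first Chern classes and exterior products, with their usual compatibilities. The following facts are parts (iv)--(vii) of \cite[Theorem~2.1.12]{Kre}.
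\begin{itemize}
\item \emph{Excision.} If $\cZ\subset\cY$ is closed with complement $\cU$, then the sequence $\CH_j(\cZ)\to\CH_j(\cY)\to\CH_j(\cU)\to0$ is exact. Its first term vanishes for $j>\dim\cZ$.
\item \emph{Homotopy invariance.} Pullback from $\cY$ to a vector bundle over $\cY$ is bijective.
\item \emph{The projective bundle formula}, for trivial bundles. The exterior product $\CHb(\cY)\otimes\CHb(\bP^N)\to\CHb(\cY\times\bP^N)$ is bijective.
\end{itemize}

Let $\cX$ be finite-dimensional and locally of finite type. Following \cite{Oes}, a \emph{good filtration} of $\cX$ is an increasing sequence of open substacks $\cX_r$ of finite type with $\dim(\cX\setminus\cX_r)<\dim\cX-r$. One defines $\CH^m(\cX)=\varprojlim_r\CH^m(\cX_r)$, and excision gives
\begin{equation}\label{eq.stable}
\CH^m(\cX)=\CH^m(\cX_r)\qquad\text{for }r\geq m.
\end{equation}
The termwise product of two good filtrations is a good filtration. If $\cX$ is smooth, equidimensional and stratified by quotient stacks, then $\CHb(\cX)$ is a graded ring. For such stacks, flat pullbacks and exterior products are ring homomorphisms.

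\subsection{The local models}
The stack $\cA^n$ classifies $n$ line bundles with sections $(\cL_i,s_i)$. The sections all vanish on the closed substack $\cD^n$, where $\cD=[0/\Gm]$. An increasing injection $\phi\colon[\ell]\to[n]$ gives an open immersion $\cA^\ell\to\cA^n$, which puts $(\cO,1)$ in the positions missed by $\phi$.

Fix a stack $\cX$ with a good filtration. From now on $B=\CHb(\cX)$ and $\alpha_i=c_1(\cL_i)$. The exterior product defines a map
\begin{equation}\label{eq.chart}
B_n\longrightarrow\CHb(\cX\times\cA^n).
\end{equation}
Since $c_1(\cO)=0$, it carries $\phi^*$ to the restriction along $\cX\times\cA^\ell\to\cX\times\cA^n$.

\begin{lemma}\label{lem.chart}
The map \eqref{eq.chart} is bijective, and pushforward along $\cX\times\cD^n\subset\cX\times\cA^n$ maps $\CHb(\cX\times\cD^n)$ bijectively onto $B_n^+$.
\end{lemma}
\begin{proof}
We fix $N\geq1$ and prove both claims in degrees below $N$. By \eqref{eq.stable}, we may assume that $\cX$ is of finite type.

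The coordinate $x_0$ makes $[\bA^{N+1}/\Gm]$ a vector bundle over $\cA$, whose restriction to $\cD$ is $[\bA^N/\Gm]$. Removing the origin from these two stacks leaves $P=\bP^N$ and its hyperplane $H=\{x_0=0\}$. We obtain a Cartesian square
\[
\begin{tikzcd}
\cX\times H^n \arrow[hook]{r}\arrow{d} & \cX\times P^n\arrow{d}\\
\cX\times\cD^n \arrow[hook]{r} & \cX\times\cA^n
\end{tikzcd}
\]
in which each vertical arrow is a vector bundle with a closed substack of codimension at least $N$ removed. By homotopy invariance and excision, both vertical pullbacks are bijective in degrees below $N$. So we may compute in the top row.

For $a\in\{0,\dots,N\}^n$, let $\Lambda_a\subset P^n$ be the product of the linear subspaces $\{x_j=0\text{ for all }j<a_i\}$. As $\cL_i$ pulls back to $\cO(1)$ on the $i$-th factor, $b\,\alpha_1^{a_1}\cdots\alpha_n^{a_n}$ pulls back to $b\times[\Lambda_a]$. The projective bundle formula, applied $n$ times, gives
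\[
\CHb(\cX\times P^n)=\bigoplus_{0\leq a_i\leq N}B\otimes[\Lambda_a],
\qquad
\CHb(\cX\times H^n)=\bigoplus_{1\leq a_i\leq N}B\otimes[\Lambda_a].
\]
The first formula proves the first claim. Pushforward is the inclusion of the second sum in the first, which proves the second claim.
\end{proof}

\subsection{The stack of expanded pairs}
We use the description of $\sT$ by configurations of line bundles \cite[\S8.2]{ACFW}. An object over a scheme is a diagram of line bundles $L(x)\to L(y)$, for $x\geq y$, indexed by a constructible sheaf of nonempty totally ordered finite sets. The bundle at the minimal index is $\cO$, and $L(x)\to L(y)$ is invertible only where $x=y$. Isomorphisms act as the identity on $\cO$. Thus an object over an algebraically closed field is a chain of lines
\[
L_\ell\xrightarrow{0}\cdots\xrightarrow{0}L_1\xrightarrow{0}\cO,
\]
and we call $\ell$ its \emph{length}. The chart $p_n\colon\cA^n\to\sT$ is given by the chain
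\[
(\cL_1\otimes\dots\otimes\cL_n)^\vee\xrightarrow{s_n}\cdots\xrightarrow{s_3}(\cL_1\otimes\cL_2)^\vee\xrightarrow{s_2}\cL_1^\vee\xrightarrow{s_1}\cO,
\]
with each arrow contracted over the locus where it is invertible.

\begin{proposition}[{\cite[Theorem~1.3.1 and Proposition~8.3.1]{ACFW}}]
The stack $\sT$ is algebraic and locally of finite type. The morphisms $p_n$ are representable, \'etale and compatible with the open immersions $\cA^\ell\to\cA^n$, and they exhibit $\sT$ as the colimit of the $\cA^n$.
\end{proposition}

We will not use the universal property of the colimit. The length of $p_n(x)$ is the number of sections $s_i$ which vanish at $x$. So the chains of length at most $d$ form the image of $p_d$, an open substack $\sT^{\leq d}$ which is smooth, of finite type and of dimension $0$. This is the substack written as $\varinjlim_{\fC_{\leq d}}\cA^n$ in \cite{Oes}. We put $\sT^{\leq-1}=\emptyset$, and we let $\cZ_d=\sT^{\leq d}\setminus\sT^{\leq d-1}$ with its reduced structure.

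\begin{lemma}\label{lem.stratum}
We have $p_d^{-1}(\cZ_d)=\cD^d$, and $\cD^d\to\cZ_d$ is an isomorphism.
\end{lemma}
\begin{proof}
The preimage has the same points as $\cD^d$, and it is reduced because $p_d$ is \'etale. Over an algebraically closed field, passing from the lines $\cL_i$ to the lines $L_i=(\cL_1\otimes\dots\otimes\cL_i)^\vee$ is an equivalence of groupoids. So $\cD^d\to\cZ_d$ is a representable \'etale morphism whose geometric fibers are single points, hence an isomorphism.
\end{proof}

In particular, $\sT$ is stratified by the quotient stacks $\cZ_d$ of dimension $-d$, and the $\sT^{\leq d}$ form a good filtration.

\section{Chow group calculations}
\subsection{\texorpdfstring{The Chow ring of $\cX\times\sT$}{The Chow ring of X x T}}
We also write $p_n$ for $\mathrm{id}_\cX\times p_n$. The identification on the right in the next statement is the one given by Lemmas~\ref{lem.limit} and~\ref{lem.chart}.

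\begin{theorem}[Oesinghaus]\label{thm.main}
Let $\cX$ be a stack with a good filtration, and let $d\in\bN\cup\{\infty\}$. Then
\[
\Phi=(p_n^*)_n\colon\CHb(\cX\times\sT^{\leq d})\longrightarrow\varprojlim_{\fC_{\leq d}}\CHb(\cX\times\cA^n)=\CHb(\cX)\otimes\QSym_d
\]
is an isomorphism of graded groups. It is an isomorphism of graded rings if $\cX$ is smooth, equidimensional and stratified by quotient stacks.

In particular, $\CHb(\sT)\cong\QSym$, and $\sT$ has the Chow K\"unneth property: the exterior product $\CHb(\cX)\otimes\CHb(\sT)\to\CHb(\cX\times\sT)$ is bijective for every $\cX$ with a good filtration.
\end{theorem}
\begin{proof}
Write $R_d=\CHb(\cX\times\sT^{\leq d})$ and $c_n(\xi)=(p_n^*\xi)^+$. By Lemma~\ref{lem.limit}, we have to show that
\begin{equation}\label{eq.coeff}
(c_n)_{n\leq d}\colon R_d\longrightarrow\bigoplus_{n\leq d}B_n^+
\end{equation}
is bijective. In degree $m$, neither side changes if we replace $\cX$ by $\cX_m$ and $d$ by $\min(d,m)$. So we may assume that $\cX$ is of finite type and $d$ is finite.

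Consider the excision sequence
\[
\CH^{\bullet-d}(\cX\times\cZ_d)\xrightarrow{\ i_*\ }R_d\xrightarrow{\ \rho\ }R_{d-1}\longrightarrow0.
\]
Flat pullback commutes with pushforward, so Lemma~\ref{lem.stratum} identifies $p_d^*\circ i_*$ with the pushforward from $\cX\times\cD^d$ to $\cX\times\cA^d$. By Lemma~\ref{lem.chart}, $c_d\circ i_*$ is therefore a bijection onto $B_d^+$. Hence $R_d=\ker c_d\oplus\im i_*$, and
\[
(\rho,c_d)\colon R_d\longrightarrow R_{d-1}\oplus B_d^+
\]
is bijective. Since $c_n=c_n\circ\rho$ for $n<d$ and $R_{-1}=0$, it follows by induction that \eqref{eq.coeff} is bijective.

In the smooth case, the maps from $R_d$ and from $B\otimes\QSym_d$ to each $\CHb(\cX\times\cA^n)$ are ring homomorphisms, so $\Phi$ is one too. Finally, $\Phi(b\times\xi)=b\otimes\Phi(\xi)$ for $b\in B$ and $\xi\in\CHb(\sT)$. The K\"unneth property thus follows from the bijectivity of $\Phi$ for $\cX$ and for $\Spec k$.
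\end{proof}

\subsection{The comultiplication}
The gluing morphism $\mu\colon\sT\times\sT\to\sT$ of \cite[\S4.2]{Oes} concatenates two chains, after tensoring the second with the top line bundle of the first. The formula for the charts shows that $\mu\circ(p_m\times p_n)\cong p_{m+n}$. In particular $\mu$ is flat, and we recover Oesinghaus's description of the comultiplication of $\QSym$.

\begin{corollary}\label{cor.hopf}
In $\CHb(\sT\times\sT)=\QSym\otimes\QSym$, we have
\[
\mu^*M_I=\sum_{I=J\cdot K}M_J\otimes M_K.
\]
\end{corollary}
\begin{proof}
Let $J$ and $K$ be compositions of lengths $m$ and $n$. The coefficient of $M_J\otimes M_K$ in a class $\eta$ is the coefficient of $\alpha^{J\cdot K}$ in $(p_m\times p_n)^*\eta$. For $\eta=\mu^*M_I$, this pullback is $M_I(\alpha_1,\dots,\alpha_{m+n})$. The coefficient is therefore $1$ if $I=J\cdot K$, and $0$ otherwise.
\end{proof}

\end{document}
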